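\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Cond}[Thm]{Conditions}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CG}{\mathscr{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ar}{\widehat{Ar}_W}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
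\DeclareMathOperator{\End}{End}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\crt}{\textup{\textbf{(rt)}}}
\newcommand{\cmat}{\textup{\textbf{(mat)}}}
\newcommand{\cvan}{\textup{\textbf{(van)}}}

\title{Residually full subgroups and deformation rings:\\ a short proof of a theorem of Arias-de-Reyna and B\"ockle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\CG$ be an absolutely simple group over the Witt ring of a finite field $\F$ of characteristic $p\ge5$, with $p\nmid n+1$ in type $A_n$, and let $R$ be a profinite local ring with residue field $\F$. With some exceptions for $\F=\F_5$, Arias-de-Reyna and B\"ockle proved that closed subgroups of $\CG(R)$ with full residual image come from subrings, that surjections $\CG(R)\to\CG(R')$ over $\CG(\F)$ come from ring homomorphisms, and that $R$ is the universal deformation ring of $\CG(R)\to\CG(\F)$.

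We give a short proof from the basic structure theory of simple groups. It uses no deformation theory and no tables of cohomology groups, and it treats split and twisted groups together. The second and third statements follow from the first, applied to a graph. The only exception that remains is $\SL_2$ over $\F_5$.
\end{abstract}

\section{Introduction}

Let $\F$ be a finite field of characteristic $p$ with Witt ring $W$, and let $R$ be a complete noetherian local $W$-algebra with residue field $\F$. Apart from a few pairs $(n,\F)$, the ring $R$ can be recovered from the group $\SL_n(R)$ as the universal deformation ring of its representation on $\F^n$. This is due to Dorobisz \cite{Dor} and to Eardley and Manoharmayum \cite{EM}. Subgroups of $\SL_n(R)$ with large reduction had been studied earlier by Boston \cite{Bos} and by Manoharmayum \cite{Man}. In \cite{AB}, Arias-de-Reyna and B\"ockle extended both lines of work to simple groups of every type, and classified the closed subgroups with full residual image. The purpose of this note is a simpler proof of their main theorem.

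To state it, let $\CG$ be a connected semisimple group scheme over $W$ that is absolutely simple, in the sense that its absolute root system is irreducible. It need not be split, and its isogeny type is arbitrary. We assume
\begin{equation}\label{eq:hyp}
p\ge5,\qquad p\nmid n+1\text{ if $\CG$ has type $A_n$},\qquad (\CG,\F)\neq(\SL_2,\F_5).
\end{equation}
Write $\Ar$ for the category of filtered inverse limits of local Artin $W$-algebras with residue field $\F$, with continuous $W$-algebra homomorphisms, and $\pi_R\colon\CG(R)\to\CG(\F)$ for the reduction map.

\begin{Thm}[{cf.\ \cite[Thm.~1.1]{AB}}]\label{thm:main}
Assume \eqref{eq:hyp}, and let $R,R'\in\Ar$.
\begin{enumerate}
\item Every closed subgroup $H\subset\CG(R)$ with $\pi_R(H)=\CG(\F)$ is conjugate to $\CG(A)$ for a closed $W$-subalgebra $A\subset R$, and $A$ lies in $\Ar$.
\item Every surjective group homomorphism $\phi\colon\CG(R)\to\CG(R')$ with $\pi_{R'}\circ\phi=\pi_R$ is conjugate to $\CG(\psi)$ for a surjective $W$-algebra homomorphism $\psi\colon R\to R'$. If $\phi$ is continuous or $R$ is noetherian, then $\psi$ is continuous.
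\item The functor on $\Ar$ of $\CG$-valued deformations of $\pi_R$ is represented by $R$, and the class of $\id_{\CG(R)}$ is universal.
\end{enumerate}
\end{Thm}

In \cite{AB}, parts (a) and (c) have separate proofs, and both start from the existence of a universal deformation ring. For (c) one computes its tangent space, settles the case of power series rings, and then passes to quotients. Our first simplification is that (b) and (c) follow from (a) alone. The graph of a lift $\CG(R)\to\CG(A)$ of $\pi_R$ is a residually full subgroup of $\CG(R\times_\F A)$, and the subring attached to it by (a) is the graph of a ring homomorphism. For (a) itself, it suffices to take a minimal subring over which a conjugate of $H$ is defined.

The second simplification concerns the finite group $\CG(\F)$ and its adjoint module $\g$. In \cite[\S3]{AB}, the vanishing of $H^1(\CG(\F),\g)$ is taken from \cite{Voe} for split groups and from the tables of \cite{CPS2} for twisted ones. The module structure of $\g$ is obtained from \cite{His,Hog,Pin} and Steinberg's tensor product theorem, and the non-splitting of $\CG(W/p^2)\to\CG(\F)$ from \cite{Vas}. We prove directly what is needed in place of these results. In particular, the case analysis behind the vanishing of $H^1$ is replaced by the single inequality \eqref{eq:ineq}, which holds for all types and all twists.

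\begin{Rem}
\begin{enumerate}
\item Theorem~1.1 of \cite{AB}, which we cite throughout in its arXiv version, excludes $\F_5$ in types $A_1$ and $C_n$. Hypothesis \eqref{eq:hyp} is weaker, as it admits $\PGL_2$ and all groups of type $C_n$, $n\ge2$, over $\F_5$. For $\SL_2$ over $\F_5$ one has $H^1(\CG(\F),\g)\neq0$ by \cite[Table~4.5]{CPS1}, so that (a) fails for the ring of dual numbers.
\item Beyond its main theorem, \cite{AB} contains refinements for small primes and for more general reductive groups. These are not treated here.
\item Several ingredients are borrowed. In Lemma~\ref{lem:finite}, the use of commutators is Boston's \cite{Bos} and the use of $p$-th powers is Serre's \cite[IV, \S3.4]{Ser}. That lemma is a condensed form of arguments in \cite{Man}, \cite[\S4]{EM} and \cite[\S4]{AB}. Bounding $H^1$ through a Borel subgroup and the characters of a finite torus is the method of Cline, Parshall and Scott \cite{CPS1}; see also \cite{UGA}. Lemma~\ref{lem:irr} is a special case of the restriction theorem of Curtis and Steinberg \cite{St63}, proved by the usual highest weight argument. Passing to a graph is a familiar device in rigidity theory, used for instance by Pink \cite{Pin} over local fields.
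\end{enumerate}
\end{Rem}

The note is organized as follows. Section~\ref{sec:axioms} isolates three conditions, states two theorems under them, and deduces Theorem~\ref{thm:main}. Section~\ref{sec:simple} verifies the conditions. After a lemma on finite rings in Section~\ref{sec:prep}, the two theorems are proved in Sections~\ref{sec:sub} and~\ref{sec:def}. The standard facts on algebraic groups that we use without proof are stated in Appendix~\ref{sec:app}.

\subsection*{Notation and Conventions}
\begin{itemize}
\item We put $q=p^f=\#\F$ and $G=\CG(\F)$. The Lie algebra of the special fiber of $\CG$ is $\g$, and $\gb=\g\otimes\Fb$. Both carry the adjoint action of $G$. Tensor products are over $\F$.
\item Rings $R\in\Ar$ are profinite, with maximal ideal $\m_R$. The category $\Ar$ is stable under passing to closed $W$-subalgebras and under fiber products over $\F$.
\item We put $K(R)=\ker\pi_R$. A subgroup $H\subset\CG(R)$ is \emph{residually full} if $\pi_R(H)=G$.
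\item A \emph{lift} of $\pi_R$ to $A\in\Ar$ is a homomorphism $\rho\colon\CG(R)\to\CG(A)$ with $\pi_A\circ\rho=\pi_R$. A \emph{deformation} is a $K(A)$-conjugacy class of continuous lifts.
\end{itemize}

\section{Three axioms}\label{sec:axioms}

The following conditions make sense for any smooth closed subgroup scheme $\CG\subset\GL_N$ over $W$.

\begin{Cond}\label{cond}\leavevmode
\begin{description}
\item[\crt] There are closed embeddings of $W$-groups $x_+,x_-\colon\mathbb{G}_a\to\CG$ whose tangent vectors $e_+,e_-\in\g$ satisfy $[e_+,e_-]\neq0$, and such that $(\Ad x_+(1)-1)^{p-1}=0$ on $\g$.
\item[\cmat] The adjoint action $\F_p[G]\to\End_\F(\g)$ is surjective.
\item[\cvan] $H^1(G,\g)=0$.
\end{description}
\end{Cond}

\begin{Rem}\label{rem:sub}
Let $V$ be a finite-dimensional $\F$-vector space. By \cmat, a $G$-stable subgroup of $\g\otimes V$ is a module over the matrix algebra $\End_\F(\g)$, and so it equals $\g\otimes V'$ for a subspace $V'\subset V$. Since \crt\ forces $\dim\g>1$, we also have $\g^G=0$.
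\end{Rem}

\begin{Thm}\label{thm:sub}
Assume Conditions~\ref{cond}, and let $R\in\Ar$. Then every residually full closed subgroup $H\subset\CG(R)$ is $K(R)$-conjugate to $\CG(A)$ for a closed $W$-subalgebra $A\subset R$.
\end{Thm}

\begin{Thm}\label{thm:hom}
Assume Conditions~\ref{cond}, and let $R,A\in\Ar$. For every continuous lift $\rho$ of $\pi_R$ to $A$ there is a unique pair $(k,\psi)$, with $k\in K(A)$ and $\psi\colon R\to A$ in $\Ar$, such that $\rho=k\,\CG(\psi)\,k^{-1}$. If $\rho$ is surjective, so is $\psi$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions~\ref{cond} hold by Section~\ref{sec:simple}. Part (a) is Theorem~\ref{thm:sub}. By Theorem~\ref{thm:hom}, the map $\psi\mapsto[\CG(\psi)]$ is a bijection from the morphisms $R\to A$ to the deformations of $\pi_R$ to $A$, which is (c). The same theorem gives (b) for continuous $\phi$. Arbitrary $\phi$ are covered by Proposition~\ref{prop:abstract}.
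\end{proof}

\section{Verification of the axioms for simple groups}\label{sec:simple}

In this section $\CG$ is as in Theorem~\ref{thm:main}, and we use the notation of Appendix~\ref{sec:app}. Thus $B=T\ltimes U$ is a Borel subgroup of the finite group $G$, the root system is $\Phi\subset\Lambda$, Frobenius acts on the character lattice $\Lambda$ as $q\sigma$, and $\g=\bigoplus_j\g(j)$ is the grading by height. If $\Phi$ is simply laced, all roots count as long. For a long root $\gamma$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:long}
|\pair{\beta}{\gamma}|\le2\quad\text{for }\beta\in\Phi\cup\{0\},\quad\text{with equality only for }\beta=\pm\gamma.
\end{equation}

\subsection{Condition (rt)}

The highest root $\theta$ is long and fixed by $\sigma$. By Fact~\ref{A:borel}, the root groups of $\pm\theta$ give closed embeddings $x_\pm\colon\mathbb{G}_a\to\CG$ over $W$. Their tangent vectors $e_\pm$ generate a copy of $\mathfrak{sl}_2$, so $[e_+,e_-]\neq0$. By \eqref{eq:long}, two weights of $\gb$ never differ by $k\theta$ with $k\ge3$. Hence Fact~\ref{A:chev}(a) yields
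\begin{equation}\label{eq:quad}
\Ad x_+(a)=1+a\ad e_++a^2D\qquad\text{and}\qquad(\Ad x_+(a)-1)^3=0\qquad(a\in\F),
\end{equation}
with $D$ independent of $a$. As $p-1\ge3$, this proves \crt.

\subsection{Condition (mat)}

\begin{Lem}\label{lem:irr}
The $\Fb[G]$-module $\gb$ is irreducible.
\end{Lem}

\begin{proof}
Let $\n^+$ and $\n^-$ be the sums of the positive and of the negative root spaces, and let $M\ne0$ be a submodule. The $p$-group $U$ fixes some $v\neq0$ in $M$. By \eqref{eq:lead}, the lowest non-zero homogeneous component $v_j$ of $v$ commutes with $\n^+$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $v_j$ is $\mathcal{U}(\n^-)\,\mathcal{U}(\gb_0)\,v_j$, where $\mathcal U$ denotes enveloping algebras. This ideal lies in degrees $\le j$. Since the Lie algebra $\gb$ is simple, $j$ is the top degree. So $v$ is a multiple of $e_+$, and $\gb=\mathcal{U}(\n^-)e_+$.

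The highest homogeneous components of the elements of $M$ span a space of the same dimension as $M$. This space contains $e_+$, and it is stable under $\n^-$ by \eqref{eq:lead} for the opposite Borel subgroup. Hence $M=\gb$.
\end{proof}

\begin{Prop}
Condition \cmat\ holds.
\end{Prop}

\begin{proof}
Let $E$ be the image of $\F_p[G]$. By Lemma~\ref{lem:irr} and Burnside's theorem, $E$ spans $\End_\F(\g)$ over $\F$. Therefore the largest $\F$-subspace of $E$ is a two-sided ideal of the simple ring $\End_\F(\g)$. It is non-zero, because by \eqref{eq:quad} the ring $E$ contains $\Ad x_+(a)-\Ad x_+(-a)=2a\ad e_+$ for all $a\in\F$.
\end{proof}

\subsection{Condition (van)}

\begin{Lem}\label{lem:weights}
Let $\alpha$ be a simple root, $\beta\in\Phi\cup\{0\}$ and $0\le i<f$. Suppose that the characters $p^i\alpha$ and $\beta$ agree on the finite group $T$. Then $i=0$ and $\beta=\pm\alpha$. If $\beta=-\alpha$, then $q=5$, the root $\alpha$ is long, and $\CG$ is split of rank at least $2$.
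\end{Lem}

\begin{proof}
For $\lambda\in\Lambda$ put $\|\lambda\|=\max_{\gamma\text{ long}}|\pair{\lambda}{\gamma}|$. The long roots span $\Lambda_{\mathbb Q}$, so this is a $\sigma$-invariant norm with integer values. Roots have norm at most $2$ by \eqref{eq:long}.

By Fact~\ref{A:borel} we can write $p^i\alpha-\beta=q\sigma\mu-\mu$ with $\mu\in\Lambda$. If $\mu=0$, then $i=0$ and $\beta=\alpha$. Otherwise
\begin{equation}\label{eq:ineq}
q-1\ \le\ (q-1)\|\mu\|\ \le\ \|p^i\alpha-\beta\|\ \le\ 2p^i+2\ \le\ \tfrac25q+2.
\end{equation}
This forces $q=5$ and equality throughout. Thus $i=0$, $\|\mu\|=1$ and $\|\alpha-\beta\|=4$. By \eqref{eq:long}, $\alpha$ is long and $\beta=-\alpha$, so that $2\alpha=5\sigma\mu-\mu$.

If $\sigma\ne1$, then the Dynkin diagram is simply laced and $\alpha$ has a neighbor $\gamma$. Pairing with $\gamma^\vee$ gives $-2=5a-b$ with $a,b\in\{0,\pm1\}$, which is impossible. So $\CG$ is split and $\alpha=2\mu$. In rank one this would mean $\CG=\SL_2$, contrary to \eqref{eq:hyp}.
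\end{proof}

\begin{Prop}
Condition \cvan\ holds.
\end{Prop}

\begin{proof}
As $[G:B]$ is prime to $p$, it suffices to show that $H^1(B,\g)=0$. Suppose that there is a non-zero class. Since $\#T$ is prime to $p$, it is represented by cocycles that vanish on $T$. Among these choose $c$ with values in $\g(\ge j)$ for $j$ as large as possible. For $t\in T$ and $u\in U$ we have $c(tu)=c(tut^{-1})=t\,c(u)$. The group $U$ acts trivially on $\g(\ge j)/\g(\ge j+1)$, so the degree $j$ component of $c|_U$ is a non-zero $T$-equivariant homomorphism. By Fact~\ref{A:height} it factors through a non-zero $T$-equivariant additive map
\[\ell\colon U/[U,U]=\g(1)\longrightarrow\g(j).\]

Like any additive map of $\F$-vector spaces, $\ell$ is uniquely a sum $\sum_{0\le i<f}\ell_i$ of additive maps with $\ell_i(aX)=a^{p^i}\ell_i(X)$ for $a\in\F$. By uniqueness, each $\ell_i$ is $T$-equivariant. Extend it to $\g(1)\otimes\Fb$ by $X\otimes a\mapsto\ell_i(X)\otimes a^{p^i}$. For a simple root $\alpha$, the group $T$ then acts on $\ell_i(\gb_\alpha)$ through $p^i\alpha$. Lemma~\ref{lem:weights} shows that $\ell=\ell_0$ is linear, that $j=\pm1$, and that $\ell(\gb_\alpha)\subset\gb_{j\alpha}$ for all simple $\alpha$.

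Suppose that $j=1$. The differentials of the simple roots form a basis of the dual of $\gb_0$ (Fact~\ref{A:lie}), so $\ell=[\,\cdot\,,h]$ for a unique $h\in\gb_0$. Being unique, $h$ is Galois invariant and lies in $\g(0)$. The cocycle $b\mapsto c(b)-(bh-h)$ vanishes on $T$, and by \eqref{eq:lead} it takes values in $\g(\ge2)$. This contradicts the choice of $c$.

Suppose that $j=-1$, and take a simple root $\alpha$ with $\ell(\gb_\alpha)\ne0$. By Lemma~\ref{lem:weights}, $\CG$ is split, $\alpha$ is long, and $\alpha$ has a neighbor $\beta$ in the Dynkin diagram. Let $u,v\in U$ be non-trivial elements of the root groups of $\alpha$ and $\alpha+\beta$. For $r,s\ge1$ we have $\pair{r\alpha+s(\alpha+\beta)}{\alpha}=2r+s\ge3$. So $u$ and $v$ commute, by \eqref{eq:long} and Fact~\ref{A:chev}(b), and $c(uv)=c(vu)$ reads
\[(v-1)\,c(u)=(u-1)\,c(v).\]
By \eqref{eq:lead}, the degree $1$ component of the left side spans $[\gb_{\alpha+\beta},\gb_{-\alpha}]=\gb_\beta$. By Fact~\ref{A:chev}(a), the right side has no component in $\gb_\beta$, because $\beta-k\alpha$ is not a weight of $\gb$ for any $k\ge1$. This is again a contradiction.
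\end{proof}

\section{Preparations over finite rings}\label{sec:prep}

From now on we assume Conditions~\ref{cond}, and we use Fact~\ref{A:smooth} without comment.

\begin{Lem}\label{lem:finite}
Let $A\in\Ar$ be finite and let $H\subsetneq\CG(A)$ be residually full. Then a $K(A)$-conjugate of $H$ lies in $\CG(A')$ for a $W$-subalgebra $A'\subsetneq A$.
\end{Lem}

\begin{proof}
We argue by induction on $\#A$, and write $\m=\m_A$.

Suppose first that $\m^2=0$ and $pA=0$. Then $A=\F\oplus\m$ and $\CG(A)=(\g\otimes\m)\rtimes G$. By Remark~\ref{rem:sub}, $H$ meets $\g\otimes\m$ in $\g\otimes V$ for a subspace $V\subsetneq\m$. The image of $H$ in $(\g\otimes\m/V)\rtimes G$ is a complement to $\g\otimes\m/V$. By \cvan\ it is conjugate to $G$ under $\g\otimes\m/V$. So we can take $A'=\F\oplus V$.

In the remaining cases we choose $z\in\m$ with $z\neq0$ and $z\m=0$, as follows. If $\m^2\neq0$, let $z=ab$, with $a,b\in\m$, be a non-zero element of the last non-zero power of $\m$. If $\m^2=0$, let $z=p$. It suffices to show that $H$ does not surject onto $\CG(A/zA)$. For then we can apply the induction hypothesis to its image, lift the conjugating element, and take for $A'$ the preimage of the subalgebra obtained.

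So assume that $H$ surjects onto $\CG(A/zA)$. The kernel $N=1+z\g$ of $\CG(A)\to\CG(A/zA)$ is central in $K(A)$, and is isomorphic to $\g$ as a $G$-module. It is not contained in $H$, because $H$ is proper. Hence $H\cap N=1$ by Remark~\ref{rem:sub}. We obtain a contradiction by exhibiting a non-trivial element of $H\cap N$.

If $z=ab$, choose elements of $H$ in $Nx_+(a)$ and in $Nx_-(b)$. Their commutator is
\[x_+(a)\,x_-(b)\,x_+(a)^{-1}x_-(b)^{-1}=1+z[e_+,e_-]\neq1.\]
Indeed, for indeterminates $s,t$, the commutator of the matrices $x_+(s)$ and $x_-(t)$ is $1$ if $s=0$ or $t=0$. It is therefore $1+stP(s,t)$ for a polynomial matrix $P$, whose constant term reduces to $[e_+,e_-]$. Now use $z\m=0$.

If $z=p$, choose an element $(1+pX)\,x_+(1)$ of $H$, with $X\in\g$, and put $u=\Ad x_+(1)$. On $\g$ we have $1+u+\dots+u^{p-1}=(u-1)^{p-1}=0$ by \crt. The $p$-th power of our element is therefore
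\[\bigl(1+p(1+u+\dots+u^{p-1})X\bigr)\,x_+(p)=x_+(p)=1+pe_+\neq1.\qedhere\]
\end{proof}

\section{Residually full closed subgroups}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For a closed $W$-subalgebra $A\subset R$, the set
\[C(A)=\{k\in K(R)\mid kHk^{-1}\subset\CG(A)\}\]
is closed in the compact group $K(R)$. As $\CG$ is affine, $C(\bigcap_iA_i)=\bigcap_iC(A_i)$. Hence the property $C(A)\ne\emptyset$, which holds for $A=R$, passes to intersections of chains. By Zorn's lemma there is a minimal $A$ with this property, and after conjugating we may assume that $H\subset\CG(A)$.

Suppose that $H\ne\CG(A)$. Since $H$ is closed, its image in $\CG(A/I)$ is a proper subgroup for some open ideal $I$ of $A$. By Lemma~\ref{lem:finite}, a $K(A/I)$-conjugate of this image lies in $\CG(A'/I)$ for a $W$-subalgebra $A'$ with $I\subset A'\subsetneq A$. Then $A'$ is closed, and any lift to $K(A)$ of the conjugating element lies in $C(A')$. This contradicts the minimality of $A$.
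\end{proof}

\section{Homomorphisms and universal deformations}\label{sec:def}

\begin{Lem}\label{lem:retract}
A homomorphism $\psi$ of $W$-algebras is determined by $\CG(\psi)$. If $\CG(\psi)$ is injective or surjective, then so is $\psi$.
\end{Lem}

\begin{proof}
Since $x_+$ is a closed embedding, there is a regular function $\xi$ on $\CG$ with $\xi\circ x_+=\id$. All claims follow from the identities $\CG(\psi)\circ x_+=x_+\circ\psi$ and $\xi\circ\CG(\psi)=\psi\circ\xi$, in which $x_+$ is injective and $\xi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
The graph of $\rho$ is a residually full closed subgroup of
\[\CG(R)\times_G\CG(A)=\CG(R\times_\F A).\]
By Theorem~\ref{thm:sub}, it equals $(k_1,k_2)\,\CG(S)\,(k_1,k_2)^{-1}$ for a closed $W$-subalgebra $S\subset R\times_\F A$ and elements $k_1\in K(R)$, $k_2\in K(A)$. The graph projects bijectively onto $\CG(R)$, and hence so does $\CG(S)$. By Lemma~\ref{lem:retract} the projection $S\to R$ is bijective, and by compactness it is a homeomorphism. Thus $S$ is the graph of a morphism $\psi\colon R\to A$ in $\Ar$, and
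\[\rho=k\,\CG(\psi)\,k^{-1}\qquad\text{for }k=k_2\cdot\CG(\psi)(k_1)^{-1}.\]
If $\rho$ is surjective, then so is $\psi$, again by Lemma~\ref{lem:retract}.

For uniqueness, suppose that $k\,\CG(\psi)\,k^{-1}=\CG(\psi')$ with $k\in K(A)$. By Lemma~\ref{lem:retract} it suffices to show that $k=1$, and for this we may assume that $A$ is finite. Since $\psi$ and $\psi'$ agree on $W$, the element $k$ centralizes the image of $\CG(W)$, which is residually full. So if $k\equiv1$ modulo $\m_A^i$, its class in $\g\otimes\m_A^i/\m_A^{i+1}$ is $G$-invariant, and hence zero by Remark~\ref{rem:sub}. By induction, $k=1$.
\end{proof}

It remains to consider, in Theorem~\ref{thm:main}(b), homomorphisms that are not assumed to be continuous. We use the classical notion of the level ideal of a normal subgroup.

\begin{Prop}\label{prop:abstract}
For $\CG$ as in Theorem~\ref{thm:main}, Theorem~\ref{thm:hom} remains true if continuity is required of neither $\rho$ nor $\psi$. If $R$ is noetherian, then $\psi$ is automatically continuous.
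\end{Prop}

\begin{proof}
The proofs of uniqueness and surjectivity did not use continuity. By uniqueness, the pairs $(k,\psi)$ for the finite quotients of $A$ are compatible, so it suffices to prove existence for finite $A$.

The set $I=\{r\in R\mid\rho(x_+(r))=1\}$ is an additive subgroup of $\m_R$ of finite index. Conjugation by $\theta^\vee(s)$ shows that $s^2I=I$ for $s\in R^\times$. The squares of units generate $R$ additively, since this holds for $\F$, and since $r=(1+r/4)^2-(1-r/4)^2$ for $r\in\m_R$. So $I$ is an ideal, and $R/I$ is a finite ring in $\Ar$.

By \cmat\ there are $g_1,\dots,g_d\in\CG(W)$ such that the $g_ie_+$ form a basis of $\g$. The morphism
\[\kappa\colon\mathbb{A}^d_W\to\CG,\qquad(t_1,\dots,t_d)\mapsto\prod_ig_i\,x_+(t_i)\,g_i^{-1},\]
is then \'etale at the origin of the special fiber. It gives a bijection $\m_S^{\oplus d}\to K(S)$ for every finite $S\in\Ar$, and hence for every $S\in\Ar$. Taking $S=R$ and $S=R/I$, we see that $\CG(R)\to\CG(R/I)$ is surjective with kernel $\kappa(I^{\oplus d})\subset\ker\rho$. So $\rho$ factors through a lift of $\pi_{R/I}$, and Theorem~\ref{thm:hom} applies to this homomorphism of finite groups.

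Finally, the $W$-algebra homomorphism $\psi$ is local, so its composite with any finite quotient of $A$ kills a power of $\m_R$. If $R$ is noetherian, these powers are open.
\end{proof}

\begin{Rem}
Some hypothesis is needed for the continuity of $\psi$ in Theorem~\ref{thm:main}(b). For the square-zero extension $R=\F\oplus\F^{\mathbb N}$, a discontinuous linear form on $\F^{\mathbb N}$ induces a discontinuous surjection $\CG(R)\to\CG(\F[\varepsilon]/(\varepsilon^2))$.
\end{Rem}

\appendix
\section{Appendix. Standard facts on simple groups}\label{sec:app}

The first fact holds for any smooth closed subgroup scheme $\CG\subset\GL_N$ over $W$. In the others, $\CG$ is as in Theorem~\ref{thm:main}; such a group admits a closed embedding into some $\GL_N$.

\begin{Fact}[Smoothness]\label{A:smooth}
For $R\in\Ar$, the group $\CG(R)$ is the inverse limit of the finite groups $\CG(R/I)$ over the open ideals $I$, and it surjects onto each of them. If $R$ is finite and $I\subset\m_R$ is an ideal with $\m_RI=0$, then the kernel of $\CG(R)\to\CG(R/I)$ is isomorphic to $\g\otimes I$ via $X\otimes a\mapsto1+aX$. Conjugation by $\CG(R)$ on this kernel is given by the adjoint action of $G$.
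\end{Fact}

\begin{Fact}[{Borel subgroups; \cite[\S\S4.1, 5.2]{Con}, \cite[Ch.~1--3]{Car85}}]\label{A:borel}
By Lang's theorem and Hensel's lemma, $\CG$ has a maximal torus contained in a Borel subgroup, both defined over $W$. Let $T\subset B$ be their groups of $\F$-points, and $U$ that of the unipotent radical. Then $B=T\ltimes U$, the order of $T$ is prime to $p$, and $U$ is a Sylow $p$-subgroup of $G$.

Let $\Lambda$ be the character lattice of the torus over $\Fb$, and $\Phi\subset\Lambda$ the root system. The Frobenius endomorphism acts on $\Lambda$ as $q\sigma$, where $\sigma$ comes from an automorphism of the Dynkin diagram that preserves root lengths. The group $\CG$ is split if and only if $\sigma=1$. If a root is fixed by $\sigma$, then its coroot and its root group are defined over $W$, and the latter is isomorphic to $\mathbb{G}_a$. Since $T$ is the kernel of the Lang isogeny of the torus, the characters that are trivial on $T$ are those in $(q\sigma-1)\Lambda$.
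\end{Fact}

\begin{Fact}[{Chevalley's formulas; \cite[Ch.~4, 5]{Car72}}]\label{A:chev}
Write $\gb_\lambda$ for the weight spaces of $\gb$. For $\alpha\in\Phi$ let $x_\alpha$ parametrize the root group over $\Fb$, with tangent vector $e_\alpha\in\gb_\alpha$.
\begin{enumerate}
\item One has $\Ad x_\alpha(a)=1+\sum_{k\ge1}a^kD_k$, where $D_1=\ad e_\alpha$ and $D_k\gb_\lambda\subset\gb_{\lambda+k\alpha}$.
\item For $\beta\neq\pm\alpha$, the commutator of $x_\alpha(a)$ and $x_\beta(b)$ is a product of elements $x_{r\alpha+s\beta}(C_{rs}a^rb^s)$ over the roots $r\alpha+s\beta$ with $r,s\ge1$. If $\alpha+\beta\in\Phi$, then $[e_\alpha,e_\beta]=C_{11}e_{\alpha+\beta}$.
\end{enumerate}
\end{Fact}

\begin{Fact}[{The Lie algebra; \cite[\S2]{St61}}]\label{A:lie}
In a Chevalley basis the constants $C_{11}$ lie in $\{\pm1,\pm2,\pm3\}$. The Cartan matrix has determinant $n+1$ in type $A_n$, and at most $4$ otherwise. By \eqref{eq:hyp} these integers are prime to $p$. Consequently $[\gb_\alpha,\gb_\beta]=\gb_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots, the differentials of the simple roots form a basis of the dual of $\gb_0$, and $\gb$ is a simple Lie algebra.
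\end{Fact}

\begin{Fact}[The filtration by height]\label{A:height}
Since $\sigma$ preserves the height of roots, the grading of $\gb$ by height descends to a grading $\g=\bigoplus_j\g(j)$, in which $\g(0)$ is the Lie algebra of the torus. We put $\g(\ge j)=\bigoplus_{i\ge j}\g(i)$. For $i\ge1$, the product of the root groups of height $\ge i$ is a connected group defined over $\F$. Let $U_i\subset U$ be its group of $\F$-points. By Lang's theorem, the rule $x_\alpha(a)\mapsto ae_\alpha$, for $\alpha$ of height $i$, induces a $T$-equivariant isomorphism $U_i/U_{i+1}\cong\g(i)$. If $u\in U_i$ has class $X\in\g(i)$, then Fact~\ref{A:chev}(a) gives
\begin{equation}\label{eq:lead}
(u-1)Y\equiv[X,Y]\quad\bmod\g(\ge i+j+1)\qquad\text{for }Y\in\g(j).
\end{equation}
This extends linearly to $\gb$, and it holds for the opposite Borel subgroup with the degrees reversed.

By Fact~\ref{A:chev}(b), the commutator map $U_1\times U_i\to U_{i+1}$ induces the bracket $\g(1)\times\g(i)\to\g(i+1)$. By Fact~\ref{A:lie} we have $[\g(1),\g(i)]=\g(i+1)$ for $i\ge1$. Hence $[U,U]=U_2$, and $U/[U,U]=\g(1)$.
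\end{Fact}

\end{document}
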